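\documentclass[twocolumn,amsmath,amssymb,aps,prl,10pt]{revtex4-1}

\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}

\begin{document}

\title{Optimal harmonic trapping of a saturated Yttrium Iron Garnet sphere \\
with three shorted superconducting coils}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that three shorted superconducting gradient coils in a uniform magnetic field levitate a Yttrium Iron Garnet sphere while leaving it uniformly saturated.
The trap frequencies are obtained in closed form, and are 1.5 to 2.0 kHz for a 0.5 mm sphere at 150 mT with a 25 $\mu$m gap and 10\% stray inductance.
For this design the eddy current limited $Q$-factor exceeds $10^5$ with metal 1 mm away and $10^{10}$ with metal 10 mm away, whatever its shape and conductivity.
We also prove an upper bound on the trap frequencies of a uniformly magnetized sphere that holds for superconductors of any shape, and that ideal coils reach at high field.
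If the superconductors are at least 1.5 radii from the center, the bound holds for every magnetization pattern.
\end{abstract}

\maketitle

A levitated solid has no clamp through which its motion can lose energy, which makes it attractive both as a sensor and as a test mass for quantum mechanics~\cite{Review}.
Magnetic traps are well suited to heavy objects, and now hold permanent magnets from the nanogram to the milligram scale~\cite{Vinante, Janse, Uitenbroek} as well as millimeter-sized superconductors~\cite{Arrayas}.

Yttrium Iron Garnet (YIG) adds long-lived magnons that couple strongly to microwaves~\cite{Tabuchi} and could be used to cool its center-of-mass motion~\cite{Kani}.
This calls for a stiff, low-loss trap in which the sphere stays uniformly saturated.
Fuwa, Sakagami and Tamegai levitated a 0.5 mm sphere in the hole of a slit superconductor~\cite{FuwaExp}.
They reported frequencies up to about 600 Hz and $Q \sim 10^3$, and attributed the loss to eddy currents in copper about 1 mm away.
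Their trap relies on a nonuniform field and was analyzed by finite elements.
Simulations of an optimized hole predict a vertical frequency of 0.87 kHz for the same sphere at 1 T, and $Q > 10^8$ for spheres below 0.2 mm once metal is moved beyond 10 mm~\cite{FuwaTheory}.
More recently, a magnetic Paul trap has held a 0.2 mm sphere at 16--17 Hz with $Q \sim 25$~\cite{Yakymenko}.

Diamagnetism evades Earnshaw's theorem~\cite{Braunbek}, and superconducting screens and constant-flux coils have long been known to stabilize soft iron~\cite{Homer, Hull}.
Shorted loops that link no flux at the equilibrium position are the basis of the null-flux suspension of Powell and Danby~\cite{Powell, Danby}, and a field-cooled superconductor holds a permanent magnet in a similar way~\cite{Kordyuk}.
Exact potentials are known for a point dipole in particular geometries, such as a ring~\cite{Navau}, parallel plates and a cuboid~\cite{Headley}.
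To our knowledge, the largest stiffness that any such trap can give to a ferromagnetic sphere has not been determined.

Here we determine this limit, and apply the null-flux idea to construct a trap that reaches it.
We solve the trap exactly, including the finite size of the sphere and the response of its magnetization.
We then compare it with all other static superconducting traps.
Finally, we show that the currents which restore the sphere also hide its motion from nearby metal.

We consider a sphere of radius $a$, volume $V$, density $\rho$ and saturation magnetization $M_s$.
YIG is modeled as an isotropic medium with $\vv{M} = \chi \vv{H}$ up to saturation and $\vv{M} = M_s \vv{H}/|\vv{H}|$ beyond it.
We use the values of Ref.~\cite{FuwaExp}: $a = 0.25$ mm, $\rho = 5172$ kg/m$^3$, $M_s = 196$ kA/m and $\chi = 31$.
The natural frequency scale is
\begin{equation}
f_s = \frac{M_s}{2 \pi a} \sqrt{\frac{\mu_0}{\rho}} = 1945 \ \mathrm{Hz}.
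\end{equation}

Three coils $j = x, y, z$ are wound on a spherical surface of radius $R > a$, along equally spaced level curves of
\begin{equation}
u_x = xz, \quad u_y = yz, \quad u_z = z^2 - \tfrac{1}{2} (x^2 + y^2).
\end{equation}
As in standard gradient coil design~\cite{Turner}, we treat each winding as a smooth current sheet, whose interior field is proportional to $\nabla u_j$.
The turns of each coil are joined in series into one closed superconducting loop.
The sheet accounts for a fraction $\zeta \leq 1$ of the loop inductance $L_j$, and the remainder is stray inductance.
The coils are cooled in zero field with the sphere demagnetized, and a uniform field $B_0$ is then applied along $z$.

The coils have no mutual inductance and link no flux from a uniform field.
Thus the energy of a sphere centered at $\vv{r}$ is
\begin{equation}
U = F[\vv{M}] - B_0 \int M_z \, dV + \sum_j \frac{\Phi_j^2}{2 L_j},
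\label{eq:U}
\end{equation}
where $F$ is its internal and demagnetizing energy and $\Phi_j$ is the flux it sends through coil $j$.
The first two terms do not depend on $\vv{r}$.
Their sum is strictly convex in $\vv{M}$ and is minimized by a uniform magnetization along $z$.
For this state $\Phi_j \propto \partial_z u_j (\vv{r}) \propto r_j$, so the last term vanishes only at $\vv{r} = 0$.
The centered, uniformly magnetized sphere is therefore the unique global minimum of $U$ for every $B_0 > 0$.
The coils carry no current there, so they do not distort the field seen by the magnons.

With $h = B_0 / \mu_0 M_s$, the sphere is saturated for $h > 1/3 + 1/\chi$, or $B_0$ above about 90 mT.
Writing $\eta = a/R$, the trap frequencies are then (Appendix B)
\begin{gather}
f_x = f_y = f_s \left[ \frac{2}{3 \zeta \eta^5} + \frac{3}{15 h - 2} \right]^{-1/2},
\label{eq:fx} \\
f_z = f_s \left[ \frac{1}{2 \zeta \eta^5} + \frac{3}{30 h + 14} \right]^{-1/2}.
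\label{eq:fz}
\end{gather}
The second term in each bracket comes from the tilt of the magnetization in the coil field.
No expansion in $\eta$ has been made.

Examples are given in Table~\ref{tbl}.
At $R = 1.5a$, about the hole radius of Ref.~\cite{FuwaExp}, all three modes lie above the highest frequency reported there.
At $R = 1.1a$ and 150 mT they are 2.5 to 3.3 times that frequency, and $f_z$ is more than twice the value simulated at 1 T in Ref.~\cite{FuwaTheory}.
Gravity lowers the sphere by less than 0.3 $\mu$m, and we neglect this shift.

\begin{table*}[t]
\centering
\caption{Values of Eqs.~(\ref{eq:fx})--(\ref{eq:bound}) and (\ref{eq:Q}) for a 0.5 mm YIG sphere with an assumed $\zeta = 0.9$. Frequencies are in kHz, and $f_{\mathrm{rms}}^2 = (f_x^2 + f_y^2 + f_z^2)/3$.}
\begin{tabular}{c|cc|cc|c|cc}
\hline
 & \multicolumn{2}{c|}{$B_0 = 150$ mT} & \multicolumn{2}{c|}{$B_0 = 1$ T} & Limit on & \multicolumn{2}{c}{Lower bound on $Q_{\mathrm{eddy}}$} \\
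$R/a$ & $f_x = f_y$ & $f_z$ & $f_x = f_y$ & $f_z$ & $f_{\mathrm{rms}}$ & $R_c = 1$ mm & $R_c = 10$ mm \\ \hline \hline
1.5 & 0.79 & 0.94 & 0.82 & 0.94 & 0.91 & $2.4 \times 10^4$ & $2.4 \times 10^9$ \\
1.2 & 1.29 & 1.60 & 1.41 & 1.64 & 1.59 & $7.3 \times 10^4$ & $7.4 \times 10^9$ \\
1.1 & 1.53 & 1.96 & 1.74 & 2.03 & 1.98 & $1.1 \times 10^5$ & $1.1 \times 10^{10}$ \\ \hline
\end{tabular}
\label{tbl}
\end{table*}

We now ask whether another geometry could do better.
By a static trap of clearance $R$ we mean any arrangement of fixed field sources and flux-conserving superconductors that stays at least $R$ from the equilibrium position of the center of the sphere.
This includes Meissner bodies, shorted coils and ideally pinned bulks, with any trapped flux and any applied field.
The principal frequencies of every such trap obey (Appendix C)
\begin{equation}
f_x^2 + f_y^2 + f_z^2 \leq 5 \left( \frac{a}{R} \right)^5 f_s^2,
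\label{eq:bound}
\end{equation}
provided that $|\vv{M}| \leq M_s$ and that any one of the following holds:
\begin{itemize}
\item[(i)] the equilibrium magnetization is uniform;
\item[(ii)] $R \geq \sqrt{56/25} \, a \approx 1.497 a$, for any magnetization pattern in any hard or soft material;
\item[(iii)] the sphere is linear, $\vv{M} = \chi \vv{H}$, for any $\chi > 0$ and any field pattern.
\end{itemize}
Case (i) is the one needed for magnonics, and case (iii) is the material model simulated in Ref.~\cite{FuwaExp}.
Without any of these conditions we still have
\begin{equation}
\sum_j f_j^2 \leq f_s^2 \max_{l \geq 1} \lambda_l, \quad
\lambda_l = \frac{l (l+2) (2l+3)}{2l+1} \, \eta^{2l+3}.
\label{eq:general}
\end{equation}

The constant 5 cannot be improved.
For $\zeta = 1$ and $h \to \infty$, Eqs.~(\ref{eq:fx}) and (\ref{eq:fz}) give $3/2 + 3/2 + 2 = 5$.
An applied field curvature can divide this sum among the axes in any proportion (Appendix B).
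Thus in case (ii), Eq.~(\ref{eq:bound}) describes the entire set of attainable frequencies up to its boundary.
The ideal coils are also optimal at finite field: no static trap of clearance $R$ that applies a uniform field $B_0$ to the saturated sphere is stiffer in any direction.

These bounds limit what can be gained from stronger fields or better superconductors.
For a sphere centered in the hole of radius $1.4a$ selected in Ref.~\cite{FuwaTheory}, the largest $\lambda_l$ is $\lambda_2 = 1.06$.
This gives $f_{\mathrm{rms}} \leq 1.16$ kHz for the 0.5 mm sphere at any field.
The ratios $f_x \approx 1.6 f_z$ and $f_y \approx 1.7 f_z$ quoted there would give 1.27 kHz at 1 T, so they cannot hold together with the quoted $f_z$ for a centered sphere at that field.
At the same clearance, reaching 10 kHz in all three directions requires a diameter below 60 $\mu$m.

The same coils suppress eddy current damping.
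To first order, displacing the sphere adds a pure quadrupole to its field.
The induced coil current cancels a fraction $\zeta$ of this quadrupole everywhere outside the winding.
For nonmagnetic Ohmic conductors of any shape and conductivity, placed at least $R_c > R$ from the center, every translational mode has (Appendix D)
\begin{equation}
Q_{\mathrm{eddy}} \geq \frac{2 \zeta}{(1 - \zeta)^2} \left[ \left( \frac{R_c}{R} \right)^5 - \zeta \right].
\label{eq:Q}
\end{equation}
For ideal coils the linear eddy current damping vanishes.
For $\zeta = 0.9$ and $R = 1.1a$, the worst case at $R_c = 1$ mm is two orders of magnitude above the $Q$-factor measured in Ref.~\cite{FuwaExp}, and at $R_c = 10$ mm it exceeds $10^{10}$.

These results are analytical and have not been tested experimentally.
Equation~(\ref{eq:Q}) covers only eddy currents, and assumes accurately quadrupolar windings.
Vortex motion in the wire, magnetic relaxation in YIG or winding errors may set a lower total $Q$-factor.
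Crystal anisotropy is omitted from Eqs.~(\ref{eq:fx}) and (\ref{eq:fz}), although cases (i) and (ii) allow for it.
For a soft sphere that is both nonlinear and nonuniformly magnetized at $R < 1.497a$, we have proved only Eq.~(\ref{eq:general}).

In conclusion, three shorted gradient coils trap a uniformly saturated YIG sphere with frequencies given in closed form.
With ideal windings, no static superconducting trap of the same clearance is stiffer for this magnetic state.
The design brings a 0.5 mm sphere into the kilohertz range, and strongly suppresses the loss that limited the cryogenic experiment.

\section{Appendix}
\section{Appendix A: Magnetostatic model}

In the derivations, lengths are in units of $a$, so that $V = 4\pi/3$.
We write $\ip{\vv{A}}{\vv{B}} = \int_{|\vv{x}|<1} \vv{A} \cdot \vv{B} \, dV$ and $\| \vv{A} \|^2 = \ip{\vv{A}}{\vv{A}}$.
The motion is far slower than the ferromagnetic resonance, so the magnetization follows a minimum of the energy.
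Gravity is linear in position and does not enter the bounds.

\subsection{Multipole decomposition}

Let $\mathcal{H}_l$, $l \geq 1$, be the $(2l+1)$-dimensional space of gradients of homogeneous harmonic polynomials of degree $l$.
Let $P_l$ be the orthogonal projector onto it, $P = \sum_l P_l$ and $\vv{M}_l = P_l \vv{M}$.
The Cartesian components of $\vv{M}_l$ are solid harmonics of degree $l-1$.
Hence different $l$ are orthogonal both in the ball and on its surface.
Radial integration and Green's identity give
\begin{gather}
\oint |\vv{M}_l|^2 \, dS = (2l+1) \| \vv{M}_l \|^2,
\tag{A1} \\
\sum_i \| \partial_i \vv{M}_l \|^2 = (l-1)(2l+1) \| \vv{M}_l \|^2 .
\tag{A2}
\end{gather}

Let $D_i : \mathcal{H}_l \to \mathcal{H}_{l+1}$ be the adjoint of $\partial_i : \mathcal{H}_{l+1} \to \mathcal{H}_l$.
The operator $\sum_i \partial_i D_i$ commutes with rotations, so it is a multiple of the identity on $\mathcal{H}_l$.
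Its trace equals that of $\sum_i D_i \partial_i$ on $\mathcal{H}_{l+1}$, which is $l (2l+3)^2$ by Eq.~(A2).
Therefore
\begin{equation}
\sum_i \| D_i \vv{M}_l \|^2 = \frac{l (2l+3)^2}{2l+1} \| \vv{M}_l \|^2 .
\tag{A3}
\end{equation}

The demagnetizing field is $-N \vv{M}$, where $N$ is symmetric and $0 \leq N \leq 1$.
On $\mathcal{H}_l$ it equals $l/(2l+1)$.
Indeed, $\vv{M} = \nabla v$ carries only the surface charge $l v$, whose interior potential is $l v / (2l+1)$.
Our YIG model has $F = \frac{1}{2} \mu_0 \ip{\vv{M}}{(\chi^{-1} + N) \vv{M}}$ with the constraint $|\vv{M}| \leq M_s$.

\subsection{Response of the superconductors}

Let $\vv{H}_e$ be the field of the empty trap.
The superconductors can carry additional divergence-free currents $\vv{J}$ from a linear space fixed by their geometry.
Such a current has field $\vv{B}_J$ and energy $L[\vv{J}]/2$.
Since kinetic energy is positive, $L[\vv{J}] \geq \mu_0^{-1} \int |\vv{B}_J|^2 dV$, with the integral taken over all space.

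By Taylor expansion, the coupling of $\vv{J}$ to a slightly displaced sphere is
\begin{equation}
\int \vv{M} (\vv{x}) \cdot \vv{B}_J (\vv{x} + \vv{r}) \, dV = \ip{\vv{q}}{\vv{B}_J}, \quad
\vv{q} = e^{\vv{r} \cdot \vv{D}} P \vv{M}.
\tag{A4}
\end{equation}
Flux conservation states that $\vv{J}$ minimizes $L[\vv{J}]/2 + \ip{\vv{q}}{\vv{B}_J}$.
For a single loop this is $I = -\Phi/L$, with stored energy $\Phi^2/2L$.
In general it gives
\begin{gather}
U = F[\vv{M}] - \mu_0 \ip{\vv{q}}{\vv{H}_e} + \tfrac{1}{2} \mu_0 \ip{\vv{q}}{G \vv{q}},
\tag{A5} \\
\mu_0 \ip{\vv{q}}{G \vv{q}} = \sup_{\vv{J}} \left\{ 2 \ip{\vv{q}}{\vv{B}_J} - L[\vv{J}] \right\} .
\tag{A6}
\end{gather}

In $|\vv{x}| < R$ we can write $\vv{B}_J = \mu_0 \sum_l \nabla v_l$ with $\nabla v_l \in \mathcal{H}_l$.
This region contributes $\mu_0 \sum_l R^{2l+1} \| \nabla v_l \|^2$ to $L$.
Outside it, the divergence-free field of least energy with the same normal component on $|\vv{x}| = R$ is the gradient of
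\begin{equation}
- \mu_0 \sum_l \frac{l}{l+1} \left( \frac{R}{|\vv{x}|} \right)^{2l+1} v_l .
\tag{A7}
\end{equation}
For each $l$, its energy is $l/(l+1)$ times the interior energy.
Adding the two regions,
\begin{equation}
L[\vv{J}] \geq \mu_0 \sum_l \frac{\| \nabla v_l \|^2}{\gamma_l}, \quad
\gamma_l = \frac{l+1}{2l+1} \, \eta^{2l+1} .
\tag{A8}
\end{equation}
Maximizing Eq.~(A6) over each $v_l$ shows that every trap of clearance $R$ satisfies
\begin{equation}
0 \leq G \leq \Gamma \equiv \sum_l \gamma_l P_l .
\tag{A9}
\end{equation}

A current sheet on $|\vv{x}| = R$ has exactly the exterior potential (A7), so it gives equality in Eq.~(A8).
For $v_2 = u_j$, the jump of the tangential field gives the sheet current $\frac{5}{3} \nabla u_j \times \vv{x}/R$, which follows the level curves of $u_j$.
Its exterior field is a pure quadrupole, so by reciprocity it links only the $l=2$ part of an applied field.
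The three $\nabla u_j$ are orthogonal, so the mutual inductances vanish.
The three-coil trap therefore has
\begin{equation}
G = g \, \Pi, \quad g = \zeta \gamma_2 = \tfrac{3}{5} \zeta \eta^5,
\tag{A10}
\end{equation}
where $\Pi$ projects onto the span of the $\nabla u_j$.

\subsection{Stiffness}

Let $\vv{M}$ be the equilibrium magnetization, and let $\vv{H}_a = \vv{H}_e - G P \vv{M}$ be the total field applied to the sphere.
Displace the sphere by $\epsilon \vv{n}$ with $|\vv{n}| = 1$, and change $\vv{M}$ by $\epsilon \vv{p}$.
With $\vv{d} = (\vv{n} \cdot \vv{D}) P \vv{M}$, the change of $\vv{q}$ through second order is
\begin{equation*}
\epsilon ( \vv{d} + P \vv{p} ) + \epsilon^2 (\vv{n} \cdot \vv{D}) \left( P \vv{p} + \tfrac{1}{2} \vv{d} \right) .
\end{equation*}
Inserting this in Eq.~(A5) and minimizing over $\vv{p}$, the energy rises by $\mu_0 k \epsilon^2 / 2$, where
\begin{align}
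k (\vv{n}) = \min_{\vv{p}} \big\{ & \ip{\vv{p}}{(\hat{\chi}^{-1} + N) \vv{p}} - 2 \ip{\vv{p}}{\partial_n \vv{H}_a} \notag \\
& + \ip{\vv{d} + P \vv{p}}{G (\vv{d} + P \vv{p})} \big\} - \ip{\vv{M}}{\partial_n^2 \vv{H}_a}
\tag{A11}
\end{align}
and $\partial_n = \vv{n} \cdot \nabla$.
Along a principal axis, $f^2 = f_s^2 \, k / V M_s^2$.

Here $\hat{\chi}$ is the differential susceptibility, and $\vv{p}$ is restricted to its range.
Below saturation $\hat{\chi} = \chi$.
In saturation $\vv{p} \perp \vv{M}$, and the second-order change needed to keep $|\vv{M}| = M_s$ replaces $1/\chi$ by $|\vv{H}|/M_s$.
The choice $\vv{p} = 0$ moves the sphere with its magnetization frozen.
It gives an upper bound on $k$ for any functional $F$, including those with exchange or anisotropy.
Allowing the sphere to rotate can only lower $k$.

\section{Appendix B: Three-coil trap}

\subsection{Trap frequency}

Here $\vv{H}_a = h M_s \hat{\vv{z}}$ is uniform and $\vv{M} = M_s \hat{\vv{z}}$.
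The allowed $\vv{p}$ have $p_z = 0$, with $\hat{\chi}^{-1} = h - 1/3$.

A linear field $A \vv{x}$ has $\| A \vv{x} \|^2 = (V/5) \, \mathrm{tr} \, A^T A$.
On its symmetric traceless, pure trace and antisymmetric parts, $N$ equals $2/5$, $1$ and $0$ respectively.
The first of these parts is its projection under $P$.
For symmetric traceless $A$ we have $\ip{\vv{d}}{A \vv{x}} = V \vv{M} \cdot A \vv{n}$, so displacements along $x$ and $z$ give
\begin{equation}
\vv{d}_x = \tfrac{5}{2} M_s (z, 0, x), \quad
\vv{d}_z = \tfrac{5}{3} M_s (-x, -y, 2z).
\tag{B1}
\end{equation}
These are multiples of $\nabla u_x$ and $\nabla u_z$.

The symmetric operators $\hat{\chi}$, $N$ and $G$ all preserve the space of linear fields, which contains $\vv{d}$.
Any part of $\vv{p}$ orthogonal to this space only adds a positive term to Eq.~(A11), so the minimizer is linear.
Reflection symmetry and axial symmetry then leave $\vv{p} = c (z, 0, 0)$ for motion along $x$, and $\vv{p} = c (x, y, 0)$ for motion along $z$.
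Thus
\begin{gather}
k_x = \frac{V}{5} \min_c \left\{ \left( h - \frac{2}{15} \right) c^2 + \frac{g}{2} (5 M_s + c)^2 \right\},
\tag{B2} \\
k_z = \frac{V}{5} \min_c \left\{ \left( 2h + \frac{14}{15} \right) c^2 + \frac{2g}{3} (5 M_s - c)^2 \right\}.
\tag{B3}
\end{gather}
Using $\min_c \{ \beta_1 c^2 + \beta_2 (s \pm c)^2 \} = s^2 / (\beta_1^{-1} + \beta_2^{-1})$ gives Eqs.~(\ref{eq:fx}) and (\ref{eq:fz}).

Now take any other trap of clearance $R$ with the same uniform $\vv{H}_a$, and any direction $\vv{n}$.
Use the minimizer of the $\zeta = 1$ coil trap as a trial $\vv{p}$ in Eq.~(A11).
Since $\vv{d} + P \vv{p}$ lies in the range of $\Pi$, Eq.~(A9) bounds the term containing $G$ by its value for the coils.
The other terms are identical.
Hence the other trap is no stiffer along $\vv{n}$.

\subsection{Distribution of the stiffness among the axes}

For constants with $C_x + C_y + C_z = 0$, add the applied field
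\begin{equation}
\vv{H}_3 = \nabla \left[ \tfrac{1}{2} z (C_x x^2 + C_y y^2) + \tfrac{1}{6} C_z z^3 \right] .
\tag{B4}
\end{equation}
It lies in $\mathcal{H}_3$, is even in $\vv{x}$, and links no flux with the coils.
The unique minimizer $\vv{M}$ at $\vv{r} = 0$ is then even, so the coil currents and the force still vanish.

Let $h \to \infty$ with the $C_j$ fixed.
The deviation $\delta \vv{H} = \vv{H}_3 - N \vv{M}$ from the bias field has bounded norm, so $|\delta \vv{H}| > h M_s / 2$ only on a set of volume $O(h^{-2})$, on which $\hat{\chi} \leq \chi$.
Elsewhere the sphere is saturated, with $\hat{\chi} \leq 2/h$ and $|\vv{M} - M_s \hat{\vv{z}}| \leq 2 |\delta \vv{H}| / h$.
Thus $\| \vv{M} - M_s \hat{\vv{z}} \| = O(h^{-1})$.

Since $N$ and $G$ are nonnegative, minimizing over $\vv{p}$ lowers Eq.~(A11) from its value at $\vv{p} = 0$ by at most $\ip{\vv{b}}{\hat{\chi} \vv{b}}$, where $\vv{b} = \partial_n \vv{H}_3 - G \vv{d}$.
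This is a linear field with bounded coefficients, so the reduction is $O(h^{-1})$.
In the limit,
\begin{equation}
\frac{(f_x^2, f_y^2, f_z^2)}{f_s^2} = \zeta \eta^5 \left( \tfrac{3}{2}, \tfrac{3}{2}, 2 \right) - \frac{(C_x, C_y, C_z)}{M_s} .
\tag{B5}
\end{equation}
Every positive triple allowed by Eq.~(\ref{eq:bound}) has this form for some $\zeta \leq 1$ and some $C_j$.

\subsection{Winding estimates}

The following estimates are not used in the proofs.
A wire of radius $r_w$ at spacing $w$ has an inductance per length, in excess of the smooth sheet, of about $(\mu_0 / 2\pi) [ \ln (w / 2 \pi r_w) + 1/4 ]$.
Taking $w$ as a typical spacing gives
\begin{equation}
\frac{1}{\zeta} - 1 \approx \frac{5 w}{2 \pi R} \left[ \ln \frac{w}{2 \pi r_w} + \frac{1}{4} \right],
\tag{B6}
\end{equation}
which is 0.04 for $w = 20 \, \mu$m, $r_w = 2 \, \mu$m and $R = 275 \, \mu$m.
Real windings must be stacked, and each frequency is then given by the radius and $\zeta$ of its own coil.
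A vertical displacement $\delta$ induces a peak sheet current of at most $\frac{5}{2} \zeta \eta^4 M_s \delta / a$.
For these dimensions this is about 25 mA per wire per micrometer, so the critical current limits the usable amplitude.

\section{Appendix C: Upper bound on the trap frequencies}

\subsection{Arbitrary material}

Set $\vv{p} = 0$ in Eq.~(A11) and sum over the three principal axes.
The last term drops out because $\nabla^2 \vv{H}_a = 0$.
Equations~(A9) and (A3) then give
\begin{equation}
\sum_i k_i \leq \sum_{i, l} \gamma_{l+1} \| D_i \vv{M}_l \|^2 = \sum_l \lambda_l \| \vv{M}_l \|^2 .
\tag{C1}
\end{equation}
Since $\sum_l \| \vv{M}_l \|^2 \leq V M_s^2$, this proves Eq.~(\ref{eq:general}).

A uniform magnetization has only $l = 1$, and $\lambda_1 = 5 \eta^5$, which proves case (i).
For case (ii), $\lambda_2 / \lambda_1 = 56 \eta^2 / 25$, while for $l \geq 2$
\begin{equation}
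\frac{\lambda_{l+1}}{\lambda_l} = \frac{(l+1)(l+3)}{l (l+2)} \frac{(2l+1)(2l+5)}{(2l+3)^2} \, \eta^2 < \frac{15}{8} \eta^2 .
\tag{C2}
\end{equation}
Hence $\lambda_1$ is the largest coefficient whenever $\eta^2 \leq 25/56$.

The threshold in case (ii) cannot be lowered.
Take a rigid magnet with $\vv{M} = M_s ( \epsilon y, \epsilon x, \sqrt{1 - \epsilon^2 (x^2 + y^2)} )$ inside an ideal field-cooled spherical shell, for which $G = \Gamma$ and $\vv{H}_a = 0$.
Equation~(C1) is then an equality, and its right side is $V M_s^2 [ \lambda_1 + \frac{2}{5} \epsilon^2 (\lambda_2 - \lambda_1) + O(\epsilon^4) ]$.
For small $\epsilon$ this exceeds $\lambda_1 V M_s^2$ if $\eta^2 > 25/56$.

\subsection{Linear sphere at any clearance}

In case (iii), $\vv{M}$ is the gradient of a harmonic function, so $\vv{M} = \sum_l \vv{M}_l$ with
\begin{equation}
\vv{M}_l = \alpha_l P_l \vv{H}_a, \quad
\alpha_l^{-1} = \frac{1}{\chi} + \frac{l}{2l+1} .
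\tag{C3}
\end{equation}
Replace $G$ by $\Gamma$ in Eq.~(A11), minimize within each $\mathcal{H}_l$, and sum over the axes.
The cross terms between $\partial_i \vv{H}_a$ and $D_i \vv{M}$ are multiples of
$\sum_i \ip{\partial_i \vv{M}_{l+2}}{D_i \vv{M}_l} = \ip{\nabla^2 \vv{M}_{l+2}}{\vv{M}_l} = 0$.
By Eqs.~(A2) and (A3), $\sum_i k_i \leq \sum_l \Lambda_l \| \vv{M}_l \|^2$, where
\begin{equation}
\Lambda_l = \frac{\lambda_l}{1 + \alpha_{l+1} \gamma_{l+1}} - \frac{(l-1)(2l+1)}{\alpha_l^2 ( \alpha_{l-1}^{-1} + \gamma_{l-1} )}
\tag{C4}
\end{equation}
and the second term is absent for $l = 1$.
We will show that
\begin{equation}
\Lambda_l \leq \tfrac{5}{3} (2l+1) \, \eta^5 .
\tag{C5}
\end{equation}
Equation~(A1) then gives $\sum_i k_i \leq \frac{5}{3} \eta^5 \oint |\vv{M}|^2 dS \leq 5 \eta^5 V M_s^2$, which is case (iii).

For $l = 1$, Eq.~(C5) follows from $\Lambda_1 \leq \lambda_1$.
Let $l \geq 2$.
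Since $\alpha_{l+1} \gamma_{l+1} \leq (l+2)/(l+1)$, the logarithm of the first term in Eq.~(C4) has derivative $(2l+3)/(1 + \alpha_{l+1} \gamma_{l+1}) \geq l+1$ with respect to $\ln \eta$.
This term is therefore at most $\eta^{l+1}$ times its value at $\eta = 1$.
The subtracted term is at least its value at $\eta = 1$.

At $\eta = 1$ we have $\alpha_l^{-1} + \gamma_l = 1 + 1/\chi$ for every $l$.
Writing $\nu = 1/(1 + \chi)$ and dropping the term $\chi^{-2}$ from $\alpha_l^{-2}$, we obtain $\Lambda_l \leq l T_l / (2l+1)$ with
\begin{align}
T_l = {} & (l+2) [ l + 1 + (l+2) \nu ] \, \eta^{l+1} \notag \\
& - (l-1) [ l + (3l+2) \nu ] .
\tag{C6}
\end{align}
Because $4 l (l+1) \leq (2l+1)^2$, it suffices to prove $T_l \leq \frac{20}{3} (l+1) \eta^5$.
As $T_l$ is affine in $\nu$, only $\nu = 0$ and $\nu = 1$ need checking.

For $l \geq 4$, we use $\eta^{l+1} \leq \eta^5 \leq 1$.
The two values are at most $(4l+2) \eta^5$ and $(8 + 9l - 2l^2) \eta^5 \leq 12 \eta^5$.

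For $l = 3$, they are $20 \eta^4 - 6$ and $45 \eta^4 - 28$.
Since $\eta^4 \leq (4 \eta^5 + 1)/5$, these are at most $16 \eta^5$ and $17 \eta^5$.

For $l = 2$, they are $12 \eta^3 - 2$ and $28 \eta^3 - 10$.
The maximum of $c \eta^3 - 20 \eta^5$ over $\eta > 0$ is $(2c/5) (3c/100)^{3/2}$.
This is below 1.1 for $c = 12$ and below 8.7 for $c = 28$, so both values are less than $20 \eta^5$.
This completes the proof of Eq.~(C5).

\section{Appendix D: Eddy current damping}

\subsection{Relaxation modes}

Consider a small displacement $\xi e^{i \omega t}$ along one axis of the three-coil trap, with static spring constant $K$.
We use the standard expansion of an eddy current in relaxation modes.
These diagonalize both the resistance and the inductance of the conductors, the latter taken in the presence of the shorted coils and the sphere.
This inductance is positive, because eliminating the coil currents leaves a Schur complement of a positive form, and a permeable sphere only increases it.

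Mode $m$ obeys $( \mathcal{R}_m + i \omega \mathcal{L}_m ) I_m = - i \omega c_m \xi$, where $c_m \xi$ is the flux it receives.
By reciprocity it exerts the force $c_m I_m$.
With $\tau_m = \mathcal{L}_m / \mathcal{R}_m$, the complex spring constant is
\begin{equation}
K (\omega) = K + \sum_m \frac{c_m^2}{\mathcal{L}_m} \frac{i \omega \tau_m}{1 + i \omega \tau_m} .
\tag{D1}
\end{equation}
The last factor has a nonnegative real part and an imaginary part of at most $1/2$.
Therefore
\begin{equation}
Q_{\mathrm{eddy}} = \frac{\mathrm{Re} \, K(\omega)}{\mathrm{Im} \, K(\omega)} \geq \frac{2 K}{K_\infty - K},
\tag{D2}
\end{equation}
where $K_\infty = K + \sum_m c_m^2 / \mathcal{L}_m$ is the spring constant when the conductors are perfect and carry no current at equilibrium.

\subsection{Screening by the coils}

The constant $K_\infty$ follows from Eq.~(A11) with the same $\vv{H}_a$ and an operator $G_\infty$ that includes the conductors.
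Let $\mu_0 \vv{s}$ and $\mu_0 \vv{t}$ be the interior fields of the coils and of the conductors, and let $\kappa = (R/R_c)^5$.
Then
\begin{equation}
L \geq \frac{\mu_0}{\gamma_2} \left( \frac{\| \vv{s} \|^2}{\zeta} + 2 \ip{\vv{s}}{\Pi \vv{t}} + \frac{\| \Pi \vv{t} \|^2}{\kappa} \right) .
\tag{D3}
\end{equation}
The last term follows from Eq.~(A8) at radius $R_c$.
The mutual term is exact: the flux through a coil depends only on the normal field on $|\vv{x}| = R$, so it is the same as if $\vv{t}$ were produced by an ideal sheet at that radius.

For $\vv{q}$ in the range of $\Pi$, maximizing Eq.~(A6) over $\vv{s}$ and $\Pi \vv{t}$ gives $\ip{\vv{q}}{G_\infty \vv{q}} \leq \zeta' \gamma_2 \| \vv{q} \|^2$, where
\begin{equation}
\zeta' = \frac{\zeta + \kappa - 2 \zeta \kappa}{1 - \zeta \kappa} = \zeta + \frac{\kappa (1 - \zeta)^2}{1 - \zeta \kappa} .
\tag{D4}
\end{equation}
The trial fields of Appendix B now show that $K_\infty$ is at most the spring constant of a three-coil trap with $\zeta'$ in place of $\zeta$.
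By Eqs.~(\ref{eq:fx}) and (\ref{eq:fz}), $K/\zeta$ decreases with $\zeta$, so $K_\infty \leq \zeta' K / \zeta$.
Equation~(D2) gives $Q_{\mathrm{eddy}} \geq 2 \zeta / (\zeta' - \zeta)$, which is Eq.~(\ref{eq:Q}).

\end{document}
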